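\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\res}{\mathrm{Res}}
\newcommand{\pa}{\partial}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ld}{\lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{eg}{Example}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\section*{One Tau-Function and One Additional Hirota Equation for the Extended
Kadomtsev-Petviashvili Hierarchy with Any Number of Sources}
\end{center}

{\small\noindent{\bf Abstract.}
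We give a bilinear description of the extended Kadomtsev-Petviashvili (KP) hierarchy with $N$
self-consistent sources that uses a single tau-function, for every $N$. The description by Lin, Liu
and Zeng (arXiv:1302.5477) treats one source and uses three functions and four generating
identities. We prove that every formal power series solution has a tau-function, and we characterize
these tau-functions by the KP identity and one further residue identity. Our main result is that the
further identity can be replaced by its first coefficient, $D_z^{N+1}S_{N+1}\,\tau\cdot\tau=0$,
where $S_{N+1}$ is up to sign the Schur polynomial of a square diagram. Apart from isolated values
of the modified time, this one equation forces the sources to exist and to satisfy all their linear
equations. No equation of lower order in $z$ or of lower weight can do so. The results also apply
to the vector $k$-constrained KP hierarchy.

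\medskip
\noindent{\bf Mathematics Subject Classifications (2020):} 37K10.

\medskip
\noindent{\bf Key words:} KP hierarchy, self-consistent sources, bilinear identity, tau-function,
Hirota's bilinear forms.}

\section{Introduction}

In Sato theory the infinitely many unknowns of the Kadomtsev-Petviashvili (KP) hierarchy are
replaced by one $\tau$-function, and its equations by one bilinear identity
\cite{Sato,DKJM,Dickey}. For any generalization of the hierarchy it is natural to ask how much has
to be added to this description.

The extended KP hierarchy of Liu, Zeng and Lin \cite{LZL} is obtained by adding $N$ squared
eigenfunction symmetries \cite{Oevel,ANP} to the $k$-th flow. It contains both types of KP equation
with self-consistent sources (KPSCS-I and KPSCS-II), which go back to Mel'nikov \cite{Mel}. Its
stationary reduction is the vector $k$-constrained KP hierarchy.

Hu and Wang \cite{HW} found Hirota forms for KPSCS by source generation. Bilinear identities for the
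whole hierarchy were constructed for $N=1$ by Lin, Liu and Zeng \cite{LLZ}. They suppose that the
solution depends on an auxiliary variable $z$, make the ansatz $q=\sigma/\tau$, $r=\rho/\tau$ for
the source, and obtain four generating identities. The auxiliary variable method was later applied
to an extended BKP hierarchy \cite{LCLZ} and to two modified flows \cite{Yao}. The discrete equation
with sources was embedded in a larger Hirota system in \cite{DL}. In these formulations each source
brings its own functions $\sigma,\rho$ and its own equations.

More is known in the stationary case. Bilinear identities with $2N+1$ functions were given in
\cite{CZ,ZC}; see \cite{FCW,CCW} for recent matrix and C-type versions. Van de Leur and Helminck
\cite{vdL,HvdL} showed that the constraint is a finite codimension condition on the Grassmannian,
and Oevel and Strampp \cite{OS} gave a criterion for Wronskian solutions. For $N=1$ there are
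conditions which do not mention the source \cite{LW,DS}. In particular, Loris and Willox found
bilinear identities involving $\pa\tau/\pa t_k$, and van de Leur \cite[\S1]{vdL} noted that it was
unclear whether this is possible for $N>1$.

Here we eliminate the sources from the bilinear formalism for all $N$ and $k$. The outcome is that
the extended KP hierarchy with $N$ sources amounts to the ordinary KP hierarchy together with the
single equation
\begin{equation}\label{eq:main}
 (D_{\bar t_k}-D_k)^{N+1}\,\det\big[p_{i+j+1}(-\tilde D)\big]_{i,j=0}^{N}\ \tau\cdot\tau=0 .
\end{equation}
Here $\bar t_k$ is the modified time, the $p_i$ are the elementary Schur polynomials, and
$\tilde D=(D_1,\frac12D_2,\frac13D_3,\dots)$. The precise statement is Theorem \ref{thm:main}. The
idea of counting sources by a rank comes from \cite{vdL,HvdL}. The difficulty is that
\eqref{eq:main} expresses the vanishing of only one minor of an infinite matrix. We show that the KP
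flows propagate this to all the minors of that size, after a change of $\tau$ which does not affect
the Lax operator.

Section \ref{sec:sq} characterizes a sum of $N$ squared eigenfunction symmetries by one residue
identity for $\tau$. Section \ref{sec:ext} proves that every solution of the extended hierarchy
comes from such a $\tau$, so that the dependence on $z$ need not be assumed. It also gives
identities for the wave functions which contain no auxiliary variable. In Section \ref{sec:tau} we
prove that \eqref{eq:main} suffices and that it is the lowest possible equation. In Section
\ref{sec:back} we recover KPSCS-I and II directly from their new Hirota forms. Section
\ref{sec:concl} discusses the scope of the results.

\section{Bilinear Identity for KP Hierarchy with $N$ Squared Eigenfunction Symmetries}
\label{sec:sq}

We write $s$ for the modified time $\bar t_k$. Let $\cO$ be either $\C[[s]]$ or the ring $\C\{s\}$
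of convergent series; both are principal ideal domains. Functions belong to $R=\cO[[t_1,t_2,\dots]]$.
Put $\bt=(t_1,t_2,\dots)$, $x=t_1$, $\pa=\pa_x$, $\pa_n=\pa_{t_n}$, and
\[
 \xi(\bt,\ld)=\sum_{n\ge1}t_n\ld^n,\qquad
 [\ld]=\Big(\frac1\ld,\frac1{2\ld^2},\dots\Big),\qquad
 e^{\xi(\bt,\ld)}=\sum_{i\ge0}p_i(\bt)\ld^i .
\]
Hirota's derivative in $t_n$ is denoted by $D_n$. We fix $k\ge1$ and define
\[
 \pa_z=\pa_s-\pa_k,\qquad D_z=D_s-D_k,\qquad \eta=\xi(\bt,\ld)+s\ld^k ,
\]
so that $\pa_z\eta=0$.

For a dressing operator $W=1+\sum_{i\ge1}w_i\pa^{-i}$ put $L=W\pa W^{-1}$, $B_n=L^n_+$,
$w=We^{\eta}$ and $w^*=(W^*)^{-1}e^{-\eta}$. The Sato equations, and the equations for an
eigenfunction $q$ and an adjoint eigenfunction $r$, are
\begin{equation}\label{eq:sato}
 \pa_nW=-L^n_-W,\qquad \pa_nq=B_n(q),\qquad \pa_nr=-B_n^*(r)\qquad(n\ge1).
\end{equation}
In every bilinear expression below the two factors have the same $s$, so the formal factors
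$e^{\pm s\ld^k}$ cancel. A \emph{KP tau-function} is an invertible $\tau\in R$ such that
\begin{equation}\label{eq:KP}
 \res_\ld\ \tau(\bt-[\ld])\,\tau(\bt'+[\ld])\,e^{\xi(\bt-\bt',\ld)}=0 .
\end{equation}
We use four standard facts, in which $s$ is only a parameter. See \cite{DKJM,Dickey} for
(F1)--(F3) and \cite{AvM,NZ} for (F4), which is the iterated differential Fay identity.

\begin{itemize}
\item[(F1)] The flows \eqref{eq:sato} commute. Any $W,q,r$ over $\cO[[x]]$, prescribed at
$t_2=t_3=\dots=0$, extend uniquely to a solution over $R$.

\item[(F2)] $W$ solves the Sato equations if and only if
$w=e^{\eta}\,\tau(\bt-[\ld])/\tau(\bt)$ for a KP tau-function $\tau$, and every KP tau-function
occurs. In this case $w^*=e^{-\eta}\,\tau(\bt+[\ld])/\tau(\bt)$, $\pa_nw=B_nw$,
$\pa_nw^*=-B_n^*w^*$ and $\res_\ld\,w(\bt,\ld)w^*(\bt',\ld)=0$.

\item[(F3)] $\res_\pa\,PQ^*=\res_\ld\,(Pe^{\eta})(Qe^{-\eta})$ for pseudo-differential operators
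$P,Q$.

\item[(F4)] Let $V=\prod_{1\le a<b\le m}(\ld_b-\ld_a)$. With $0\le i<m$ and $1\le a\le m$,
\begin{align*}
 \det\big[\pa^iw(\bt,\ld_a)\big]&=V\,\frac{\tau(\bt-\sum_a[\ld_a])}{\tau(\bt)}\,
   e^{\sum_a\eta(\ld_a)},\\
 \det\big[(-\pa)^iw^*(\bt,\ld_a)\big]&=V\,\frac{\tau(\bt+\sum_a[\ld_a])}{\tau(\bt)}\,
   e^{-\sum_a\eta(\ld_a)} .
\end{align*}
\end{itemize}

For a KP tau-function put $A=(\pa_zW)W^{-1}$, an operator of negative order. We say that $\tau$
\emph{has $N$ sources} if
\begin{equation}\label{eq:src}
 A=\sum_{l=1}^Nq_l\,\pa^{-1}r_l
\end{equation}
for some eigenfunctions $q_l\in R$ and adjoint eigenfunctions $r_l\in R$. Some of them may be zero.

For an operator $X$ of negative order and differential operators $P,Q$ define
\[
 \pr PQ_X=\res_\pa(PXQ),\qquad \cM(X)=\big[\pr{\pa^i}{\pa^j}_X\big]_{i,j\ge0}.
\]
We have $\pr{fP}{Qg}_X=fg\pr PQ_X$ for functions $f,g$, and
$X=\sum_j\pr1{\pa^j}_X\,\pa^{-j-1}$. Differential operators have no residue. Hence, if
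$\pa_nX=[B_n,X]_-+Y_n$, then
\begin{equation}\label{eq:leib}
 \pa_n\pr PQ_X=\pr{\pa_nP+PB_n}{Q}_X+\pr{P}{\pa_nQ-B_nQ}_X+\pr PQ_{Y_n},
\end{equation}
where $\pa_n$ acts on the coefficients of an operator.

\begin{lm}\label{lm:rank}
Let $\tau$ be a KP tau-function.
\begin{itemize}
\item[(i)] The operators $A$, $L^{-j}$ $(j\ge1)$, and $q\pa^{-1}r$ with $q,r$ as in
\eqref{eq:sato}, all satisfy
\begin{equation}\label{eq:lin}
 \pa_nX=[B_n,X]_-\qquad(n\ge1).
\end{equation}
\item[(ii)] A solution $X$ of \eqref{eq:lin} of negative order with $\cM(X)|_{\bt=0}=0$ is zero.
\item[(iii)] $\tau$ has $N$ sources if and only if $\cM(A)|_{\bt=0}$ has rank at most $N$ over the
fraction field $\mathbb F$ of $\cO$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Since $\pa_zL^n=[A,L^n]$, the Sato equations give
$\pa_nA=-[A,L^n]_-+[A,L^n_-]=[B_n,A]_-$. The operator $\pa_nL^{-j}=[B_n,L^{-j}]$ has negative
order. Finally, $[B_n,q\pa^{-1}r]_-=B_n(q)\pa^{-1}r-q\pa^{-1}B_n^*(r)$.

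(ii) By \eqref{eq:leib}, every iterated $\bt$-derivative of an entry of $\cM(X)$ is a finite
$R$-linear combination of entries. So it vanishes at $\bt=0$. Thus $\cM(X)=0$ and $X=0$.

(iii) The entries of $\cM(q\pa^{-1}r)$ are $\pa^i(q)\,(-\pa)^j(r)$, so the condition is necessary.
Conversely, let the rank be $N'\le N$, and choose $N'$ columns containing a nonzero minor of size
$N'$. Projection onto these columns embeds the $\cO$-module generated by the rows into $\cO^{N'}$.
This module is therefore free of rank $N'$. Expanding the rows in a basis gives
\[
 \pr{\pa^i}{\pa^j}_A\big|_{\bt=0}=\sum_{l=1}^{N'}q_{li}r_{lj},\qquad q_{li},r_{lj}\in\cO .
\]
By (F1) there are eigenfunctions $q_l$ and adjoint eigenfunctions $r_l$ with
$\pa^iq_l|_{\bt=0}=q_{li}$ and $(-\pa)^jr_l|_{\bt=0}=r_{lj}$. Now apply (i) and (ii) to
$A-\sum_lq_l\pa^{-1}r_l$.
\end{proof}

To express the rank through $\tau$, introduce the kernel
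\[
 G(\bt,\bt')=\res_\ld\ (\pa_zw)(\bt,\ld)\,w^*(\bt',\ld),\qquad
 G_{ij}=\pa_x^i(-\pa_{x'})^jG .
\]
Since $\pa_zw=Aw$, (F3) gives
\begin{equation}\label{eq:GM}
 G_{ij}(\bt,\bt)=\pr{\pa^i}{\pa^j}_A .
\end{equation}
For factors with different arguments we write
$D_z^mf(\bt)\cdot g(\bt')=\sum_b(-1)^b\binom mb(\pa_z^{m-b}f)(\bt)\,(\pa_z^bg)(\bt')$. Define
\[
 I_m(\bt,\bt')=\frac1{m!}\res_{\ld_1}\cdots\res_{\ld_m}\,V^2\,e^{\sum_a\xi(\bt-\bt',\ld_a)}\,
 D_z^m\,\tau\Big(\bt-\sum_{a=1}^m[\ld_a]\Big)\cdot\tau\Big(\bt'+\sum_{a=1}^m[\ld_a]\Big).
\]
This expression is bilinear in $\tau$ for every $m$.

\begin{lm}\label{lm:det}
For every KP tau-function and every $m\ge1$,
\[
 I_m(\bt,\bt')=2^m\,m!\ \tau(\bt)\tau(\bt')\,\det\big[G_{ij}(\bt,\bt')\big]_{i,j=0}^{m-1}.
\]
\end{lm}

\begin{proof}
Let $\varepsilon$ be a formal parameter. Put $\tau_\pm=e^{\pm\varepsilon\pa_z}\tau$,
$w_+=e^{\varepsilon\pa_z}w$ and $w^*_-=e^{-\varepsilon\pa_z}w^*$. The maps
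$e^{\pm\varepsilon\pa_z}$ are ring homomorphisms that fix $e^\eta$ and commute with all $\pa_n$. So
(F4) holds for $(w_+,\tau_+)$ and for $(w^*_-,\tau_-)$. Multiply these two formulas and use
Andr\'eief's identity
\begin{equation}\label{eq:andr}
 \frac1{m!}\res_{\ld_1}\cdots\res_{\ld_m}\det[f_i(\ld_a)]\det[g_j(\ld_a)]
 =\det[\res_\ld f_ig_j].
\end{equation}
The result is
\begin{multline*}
 \frac1{m!}\res_{\ld_1}\cdots\res_{\ld_m}V^2e^{\sum_a\xi(\bt-\bt',\ld_a)}
 \tau_+\Big(\bt-\sum_a[\ld_a]\Big)\tau_-\Big(\bt'+\sum_a[\ld_a]\Big)\\
 =\tau_+(\bt)\tau_-(\bt')
 \det\big[\pa_x^i(-\pa_{x'})^j\res_\ld\,w_+(\bt,\ld)w_-^*(\bt',\ld)\big]_{i,j=0}^{m-1}.
\end{multline*}
Applying $\pa_s-\pa_{t_k}-\pa_{t'_k}$ to $\res_\ld\,w(\bt)w^*(\bt')=0$ gives
$\res_\ld\,w(\bt)(\pa_zw^*)(\bt')=-G$. Hence
$\res_\ld\,w_+(\bt)w_-^*(\bt')=2\varepsilon G+O(\varepsilon^2)$. Comparing the coefficients of
$\varepsilon^m$ proves the lemma.
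\end{proof}

\begin{thm}\label{thm:BI}
A KP tau-function has $N$ sources if and only if it satisfies the bilinear identity
\begin{equation}\label{eq:BI}
 I_{N+1}(\bt,\bt')=0 .
\end{equation}
Moreover, \eqref{eq:src} implies $G(\bt,\bt')=\sum_lq_l(\bt)r_l(\bt')$.
\end{thm}

\begin{proof}
We have $(\pa_n-B_n)\pa_zw=(\pa_zB_n)w$. So, by (F2), $G$ is an eigenfunction in $\bt$ and an
adjoint eigenfunction in $\bt'$. Such a kernel is determined by its derivatives in $x,x'$ at
$\bt=\bt'=0$. If \eqref{eq:src} holds, then \eqref{eq:GM} shows that these derivatives agree with
those of $\sum_lq_l(\bt)r_l(\bt')$. Thus the two kernels are equal, $[G_{ij}]$ has rank at most $N$,
and Lemma \ref{lm:det} gives \eqref{eq:BI}.

Conversely, assume \eqref{eq:BI} and set $t_n=t_n'=0$ for $n\ge2$. By Lemma \ref{lm:det}, the
Wronskian in $x$ of $G,\pa_{x'}G,\dots,\pa_{x'}^NG$ is zero. These series are therefore linearly
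dependent over the field of constants $\mathbb F((x'))$. In other words, one nonzero differential
operator in $x'$ of order at most $N$ annihilates all the series $\pa_x^iG|_{x=0}$, $i\ge0$. Its
solutions in $\mathbb F((x'))$ form a space of dimension at most $N$ over $\mathbb F$. By
\eqref{eq:GM}, $\cM(A)|_{\bt=0}$ has rank at most $N$, and Lemma \ref{lm:rank}(iii) applies.
\end{proof}

\section{Bilinear Identities for the Extended KP Hierarchy with $N$ Sources}
\label{sec:ext}

Let $k\ge2$. The extended KP hierarchy with $N$ sources \cite{LZL} is the system
\begin{subequations}\label{eq:ex}
\begin{align}
 \pa_nL&=[B_n,L]\qquad(n\ne k),\label{eq:exa}\\
 \pa_sL&=\Big[B_k+\sum_{l=1}^Nq_l\pa^{-1}r_l,\ L\Big],\label{eq:exb}\\
 \pa_nq_l&=B_n(q_l),\quad \pa_nr_l=-B_n^*(r_l)\qquad(n\ne k),\label{eq:exc}
\end{align}
\end{subequations}
for $L=\pa+\sum_{i\ge1}u_i\pa^{-i}$ and $q_l,r_l$. The time $t_k$ is absent, so the unknowns lie in
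$R_0=\cO[[t_n:n\ne k]]$. No equation prescribes the dependence of the sources on $s$. We construct
the auxiliary flow by restoring the missing time.

\begin{thm}\label{thm:ext}
The solutions $(L,q_l,r_l)$ of \eqref{eq:ex} over $R_0$ are exactly the restrictions to $t_k=0$ of
the Lax operators and sources of tau-functions with $N$ sources. Consequently, $L$ belongs to a
solution of \eqref{eq:ex} if and only if it comes from one function $\tau$ satisfying the two
bilinear identities \eqref{eq:KP} and \eqref{eq:BI}.
\end{thm}

\begin{proof}
If \eqref{eq:src} holds, then $\pa_sL=\pa_kL+\pa_zL=[B_k+A,L]$. So the restriction solves
\eqref{eq:ex}.

Conversely, take a solution of \eqref{eq:ex} and restrict it to $t_2=t_3=\dots=0$. There choose a
dressing operator $W_0$ over $\cO[[x]]$ with $L=W_0\pa W_0^{-1}$. By \eqref{eq:exb}, the operator
\[
 C=(\pa_sW_0)W_0^{-1}+L^k_--\sum_lq_l\pa^{-1}r_l
\]
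commutes with $L$. It has negative order, so $W_0^{-1}CW_0=\sum_{j\ge1}c_j\pa^{-j}$ with
$c_j\in\cO$. After replacing $W_0$ by $W_0\exp\big(-\sum_j(\int_0^sc_j)\,\pa^{-j}\big)$ we have
$C=0$.

Use (F1) to extend $W_0,q_l,r_l$ to a solution of \eqref{eq:sato} in all the times, including
$t_k$. Equations \eqref{eq:exa} and \eqref{eq:exc} determine all Taylor coefficients of their
solutions from the initial data. Hence the extension agrees with the given solution at $t_k=0$. By
(F2) it has a tau-function. Finally, $A=(\pa_sW)W^{-1}+L^k_-$, so $A-\sum_lq_l\pa^{-1}r_l$ restricts
to $C=0$ at $t_2=t_3=\dots=0$. It vanishes identically by Lemma \ref{lm:rank}(i),(ii). The last
assertion follows from Theorem \ref{thm:BI}.
\end{proof}

\begin{rmk}
For $k=1$ the variable $t_1=x$ is never removed, and the same proof works without any restriction.
For $N=1$, the theorem supplies the dependence on $z$ that is supposed in \cite{LLZ}.
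\end{rmk}

At the level of wave functions the extra variable can be avoided altogether, and two identities
suffice where \cite{LLZ} uses four. The argument follows the pattern of \cite{CZ,LLZ}.

\begin{prop}\label{prop:wave}
Set $t_k=t_k'=0$. Every solution of \eqref{eq:ex} has wave functions satisfying
\begin{equation}\label{eq:wave}
 \res_\ld\,w(\bt,\ld)\,w^*(\bt',\ld)=0,\qquad
 \res_\ld\,(\pa_sw)(\bt,\ld)\,w^*(\bt',\ld)=\sum_{l=1}^Nq_l(\bt)r_l(\bt').
\end{equation}
Conversely, let $w=We^\eta$ and $w^*=\widetilde We^{-\eta}$ satisfy \eqref{eq:wave}, where
$W,\widetilde W$ are dressing operators over $R_0$. If the $q_l$ are linearly independent over $\cO$
and so are the $r_l$, then $L=W\pa W^{-1}$, $q_l$, $r_l$ solve \eqref{eq:ex}.
\end{prop}

\begin{proof}
The first part follows from Theorems \ref{thm:BI} and \ref{thm:ext}, because $\pa_sw=\pa_zw+B_kw$.

For the converse, apply $(-\pa_{x'})^j$ for all $j\ge0$, put $\bt'=\bt$ and use (F3). The first
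identity gives $(W\widetilde W^*)_-=0$, so $\widetilde W^*=W^{-1}$. Its $t_n$-derivative gives
$(\pa_nW)W^{-1}+L^n_-=0$ for $n\ne k$. The second identity gives
$(\pa_sW)W^{-1}+L^k_-=\sum_lq_l\pa^{-1}r_l$. This proves \eqref{eq:exa} and \eqref{eq:exb}.

Next, $(\pa_n-B_n)\pa_sw=(\pa_sB_n)w$. Applying $\pa_n-B_n$ to the second identity therefore yields
$\sum_l(\pa_nq_l-B_n(q_l))(\bt)\,r_l(\bt')=0$. The independence of the $r_l$ gives the equations for
the $q_l$. Applying $\pa_n+B_n^*$ in the variables $\bt'$ gives those for the $r_l$.
\end{proof}

\section{A Single Hirota Equation for the Tau-Function}
\label{sec:tau}

Put
\[
 S_m=\det\big[p_{i+j+1}(-\tilde D)\big]_{i,j=0}^{m-1},\qquad
 H_m=D_z^mS_m\,\tau\cdot\tau,\qquad
 \Delta_m=\det\big[\pr{\pa^i}{\pa^j}_A\big]_{i,j=0}^{m-1},
\]
with $S_0=\Delta_0=1$. By the Jacobi-Trudi formula, $S_m$ is up to sign the Schur polynomial of the
$m\times m$ square. It has weight $m^2$ if $D_n$ has weight $n$. Equation \eqref{eq:main} reads
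$H_{N+1}=0$.

At $\bt'=\bt$, the shifts in $I_m$ act on $\tau\cdot\tau$ as
$\prod_a\big(\sum_ip_i(-\tilde D)\ld_a^{-i}\big)$. Writing $V=\det[\ld_a^i]$ and using
\eqref{eq:andr}, we find $I_m(\bt,\bt)=H_m$. By Lemma \ref{lm:det} and \eqref{eq:GM}, every KP
tau-function therefore satisfies
\begin{equation}\label{eq:HD}
 H_m=2^m\,m!\ \tau^2\Delta_m .
\end{equation}
So \eqref{eq:main} is only the first of the infinitely many Hirota equations generated by
\eqref{eq:BI}. Our main theorem shows that the others can be omitted.

\begin{thm}\label{thm:main}
Let $\tau$ be a KP tau-function.
\begin{itemize}
\item[(a)] If $\tau$ has $N$ sources, then $H_{N+1}=0$. Thus every solution of \eqref{eq:ex} has a
tau-function satisfying \eqref{eq:main}.
\item[(b)] Conversely, let $H_{N+1}=0$, and let $\nu\le N$ be the least nonnegative integer with
$H_{\nu+1}=0$. Assume that the series $H_\nu|_{s=0}\in\C[[\bt]]$ is not identically zero. Then there
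are $\gamma_j\in\cO$ such that
\[
 \hat\tau=\tau\exp\Big(\sum_{j\ge2\nu+2}\gamma_j(s)\,t_j\Big)
\]
has $\nu$ sources. The functions $\tau$ and $\hat\tau$ have the same Lax operator $L$. Hence $L$,
with suitable $q_l,r_l$, gives a solution of the whole hierarchy \eqref{eq:ex}.
\end{itemize}
\end{thm}

\begin{rmk}\label{rmk:generic}
By the choice of $\nu$ we have $H_\nu\neq0$, so the assumption in (b) only says that $s=0$ is not a
zero of $H_\nu$. Suppose that the Taylor coefficients of $\tau$ are holomorphic in a domain of the
$s$-plane, and that $\tau|_{\bt=0}$ has no zeros there. Then (b) applies at every point of the
domain outside a discrete set.

The exponential factor cannot be omitted. For $\tau=e^{st_2}$ we have $A=-\frac12\pa^{-2}$, so
$H_1=0$ although $A\ne0$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Theorems \ref{thm:BI} and \ref{thm:ext}. For (b), \eqref{eq:HD} gives
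$\Delta_{\nu+1}=0$ and $\Delta_\nu|_{s=0}\ne0$. We work over $R'=R[\Delta_\nu^{-1}]$ and subtract
negative powers of $L$ from $A$, one at a time, until its matrix has rank $\nu$.

\medskip\noindent\emph{Step 1: the Schur complement.}
Call an operator $X$ \emph{admissible} if
\[
 X=A-\sum_{j\ge2\nu+2}c_jL^{-j},\qquad c_j\in R',\quad \pa_xc_j=0 .
\]
The $c_j$ commute with $B_n$, so Lemma \ref{lm:rank}(i) gives
\[
 \pa_nX=[B_n,X]_-+Y_n,\qquad Y_n=-\sum_{j\ge2\nu+2}(\pa_nc_j)L^{-j},\qquad Y_1=0 .
\]
Write $\pr{\cdot}{\cdot}$ for $\pr{\cdot}{\cdot}_X$. The entries $\pr{\pa^i}{\pa^j}$ with
$i+j\le2\nu$ are the same as for $A$. In particular
$\Gamma=[\pr{\pa^i}{\pa^j}]_{i,j<\nu}$ is invertible over $R'$.

Let $\mathcal D$ be the space of differential operators of order less than $\nu$. For $a,b\ge0$
there are unique operators $P_a\in\pa^{\nu+a}+\mathcal D$ and $Q_b\in\pa^{\nu+b}+\mathcal D$ with
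$\pr{P_a}{\mathcal D}=\pr{\mathcal D}{Q_b}=0$. Put
\begin{equation}\label{eq:schur}
 g_{ab}=\pr{P_a}{Q_b}=\pr{\pa^{\nu+a}}{\pa^{\nu+b}}
 -\sum_{i,j<\nu}\pr{\pa^{\nu+a}}{\pa^j}\,(\Gamma^{-1})_{ji}\,\pr{\pa^i}{\pa^{\nu+b}} .
\end{equation}
For every admissible $X$ we have $g_{00}=\Delta_{\nu+1}/\Delta_\nu=0$.

\medskip\noindent\emph{Step 2: its evolution.}
Let $\alpha_a$ and $\beta_b$ be the coefficients of $\pa^{\nu+a-1}$ in $P_a$ and of
$\pa^{\nu+b-1}$ in $Q_b$. They vanish for $a>0$ and $b>0$, respectively. Since $B_n-\pa^n$ has order
at most $n-2$, the operators
\[
 P_aB_n-P_{a+n}-\alpha_aP_{a+n-1},\qquad B_nQ_b-Q_{b+n}-Q_{b+n-1}\beta_b
\]
have orders at most $\nu+a+n-2$ and $\nu+b+n-2$. Also $\pa_nP_a,\pa_nQ_b\in\mathcal D$. Therefore
\eqref{eq:leib} becomes
\begin{equation}\label{eq:g}
 \pa_ng_{ab}=g_{a+n,b}-g_{a,b+n}+\alpha_ag_{a+n-1,b}-\beta_bg_{a,b+n-1}
 +\pr{P_a}{Q_b}_{Y_n}+\cdots ,
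\end{equation}
where the dots stand for an $R'$-linear combination of the $g_{a'b'}$ with $a'+b'\le a+b+n-2$. The
term with $Y_n$ vanishes if $n=1$. It also vanishes if $a=b=0$, because $P_0Y_nQ_0$ has order at
most $-2$.

\medskip\noindent\emph{Step 3: removing one antidiagonal.}
Let $h\ge1$, and suppose that $g_{ab}=0$ whenever $a+b<h$. Equation \eqref{eq:g} with $n=1$ and
$a+b=h-1$ shows that the $g_{ab}$ with $a+b=h$ have a common value $c\in R'$. Summing \eqref{eq:g}
with $n=1$ over all $a+b=h$ gives
\[
 (h+1)\,\pa_xc=g_{h+1,0}-g_{0,h+1}+(\alpha_0-\beta_0)\,c .
\]
On the other hand, \eqref{eq:g} with $n=h+1$ and $a=b=0$ gives
\[
 0=\pa_{h+1}g_{00}=g_{h+1,0}-g_{0,h+1}+(\alpha_0-\beta_0)\,c .
\]
Hence $\pa_xc=0$, and $X-cL^{-(2\nu+h+1)}$ is again admissible.

This subtraction leaves $\pr{\pa^i}{\pa^j}$ unchanged for $i+j<2\nu+h$, and decreases it by $c$ for
$i+j=2\nu+h$. For $a+b\le h$ it does not affect the sum in \eqref{eq:schur}. So the new operator has
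$g_{ab}=0$ for all $a+b\le h$.

Start with $X=A$ and repeat this for $h=1,2,\dots$. The orders of the corrections tend to $-\infty$,
and each $g_{ab}$ changes only finitely many times. In the limit we obtain an admissible $X$ with
$g_{ab}=0$ for all $a,b$.

\medskip\noindent\emph{Step 4: the $c_j$ lie in $\cO$.}
For this $X$, equation \eqref{eq:g} reduces to $\pr{P_a}{Q_b}_{Y_n}=0$. If $j$ were the least index
with $\pa_nc_j\ne0$, we would get $\pr{P_{j-2\nu-1}}{Q_0}_{Y_n}=-\pa_nc_j\ne0$. So $\pa_nc_j=0$ for
all $n$ and $j$.

Write $f=c_j\Delta_\nu^e$ with $f\in R$ and $e\geq0$. Since $\Delta_\nu^e|_{s=0}\ne0$, some iterated
$\bt$-derivative $\pa^{I}(\Delta_\nu^e)$ is nonzero at $s=0$, $\bt=0$. It is then a unit of $R$.
From $\pa^If=c_j\,\pa^I(\Delta_\nu^e)$ we get $c_j\in R$, and thus $c_j\in\cO$.

\medskip\noindent\emph{Step 5: the sources.}
Put $\gamma_j=j\int_0^sc_j$. Then $\hat\tau$ is a KP tau-function with dressing operator
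\[
 \hat W=W\exp\Big(-\sum_j\frac{\gamma_j}j\,\pa^{-j}\Big).
\]
It has the same $L$, and $(\pa_z\hat W)\hat W^{-1}=X$. All $g_{ab}$ vanish, so all minors of
$\cM(X)$ of size $\nu+1$ vanish. They lie in $R$, so they vanish at $\bt=0$. By Lemma
\ref{lm:rank}(iii), $\hat\tau$ has $\nu$ sources, and Theorem \ref{thm:ext} completes the proof.
\end{proof}

We next show that \eqref{eq:main} cannot be lowered, even among equations that are not bilinear. A
polynomial in $\tau$ and its derivatives, with constant coefficients, has \emph{type} $(\mu,d)$ if
each of its monomials contains $\mu$ derivatives $\pa_z$ in total, and $\bt$-derivatives of total
weight $d$. Thus $H_{N+1}$ has type $(N+1,(N+1)^2)$.

\begin{thm}\label{thm:opt}
Let $\cO=\C[[s]]$, and let $\cP$ of type $(\mu,d)$ vanish on all tau-functions with $N$ sources.
\begin{itemize}
\item[(a)] If $\mu\le N$ or $d<(N+1)^2$, then $\cP$ vanishes on all KP tau-functions.
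\item[(b)] If $(\mu,d)=(N+1,(N+1)^2)$ and $\cP$ is homogeneous quadratic in $\tau$, then $\cP$
agrees on all KP tau-functions with a constant multiple of $H_{N+1}$.
\end{itemize}
\end{thm}

\begin{proof}
Take $z=s$ and $t_k+s$ as new variables, and call the latter $t_k$ again. Then $\pa_z$ is an
ordinary partial derivative and $\eta=\xi$.

We use Sato's affine coordinates \cite{Sato,HB}. Over any $\mathbb Q$-algebra of coefficients, the
invertible KP tau-functions are exactly the series $c\,\tau_\omega$, where $c$ is a unit and
$\omega=[\omega_{ij}]_{i,j\ge0}$ is an arbitrary matrix. Here $\tau_\omega(0)=1$. The Taylor
coefficients of $\tau_\omega$ of weight $d$ are universal polynomials of weight $d$ in the
$\omega_{ij}$, where $\omega_{ij}$ has weight $i+j+1$. The sequences $\pa^iw|_{\bt=0}$ and
$(-\pa)^jw^*|_{\bt=0}$ are obtained by lower unitriangular matrices $T$ and $\widetilde T$ from
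\[
 e_i=\ld^i+\sum_j\omega_{ij}\ld^{-j-1}\qquad\text{and}\qquad
 e_j^*=\ld^j-\sum_i\omega_{ij}\ld^{-i-1}.
\]
We have $\res_\ld\,e_ie_j^*=0$ and $\res_\ld\,(\pa_ze_i)e_j^*=\pa_z\omega_{ij}$. By \eqref{eq:GM},
\begin{equation}\label{eq:TT}
 \cM(A)|_{\bt=0}=T\,(\pa_z\omega)\,\widetilde T^{\top}.
\end{equation}
So $\tau$ has $N$ sources exactly when $\pa_z\omega$ has rank at most $N$.

The value of $\cP$ at $z=0$, $\bt=0$ is a polynomial $\Phi$ in the independent quantities
$c^{(l)}(0)$ and $\omega^{(l)}_{ij}(0)$, $l\ge0$. Each of its monomials has weight $d$ and contains
$\mu$ derivatives. Take a monomial with nonzero coefficient. Let $\Sigma$ be the set of positions
$(i,j)$ for which it contains some $\omega_{ij}^{(l)}(0)$ with $l\ge1$.

Suppose that $\Sigma$ has no $N+1$ positions in distinct rows and distinct columns. Then every
matrix supported on $\Sigma$ has rank at most $N$. Hence $\Phi$ vanishes whenever the entries of
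$\omega$ outside $\Sigma$ are independent of $z$. But our monomial survives this specialization,
which is a contradiction. So $\Sigma$ has $N+1$ such positions, and
\[
 \mu\ge N+1,\qquad d\ge2(0+1+\dots+N)+(N+1)=(N+1)^2 .
\]
In case (a) it follows that $\Phi=0$.

In case (b) both bounds are attained, so every monomial has the form
$c(0)^2\prod_{i=0}^N\omega'_{i\pi(i)}(0)$ for a permutation $\pi$ of $\{0,\dots,N\}$. Thus $\Phi$ is
linear in each row of $[\omega'_{ij}(0)]_{i,j\le N}$, and it vanishes when two rows coincide. It is
therefore a multiple of $c(0)^2\det[\omega'_{ij}(0)]_{i,j\le N}$. By \eqref{eq:HD} and
\eqref{eq:TT}, we can make $\Phi=0$ by subtracting a multiple of $H_{N+1}$ from $\cP$.

Finally, $\Phi=0$ is a polynomial identity, so it holds over any $\C$-algebra of coefficients.
Apply it to $\tau(z+z_0,\bt+\bt_0)$, with $z_0,\bt_0$ as formal parameters. This shows that $\cP$
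vanishes identically on $\tau$.
\end{proof}

\begin{eg}[One source]\label{eg:one}
We have $S_1=-D_1$ and $S_2=-\frac1{12}\cK$, where $\cK=D_1^4+3D_2^2-4D_1D_3$. For $N=1$, the
bilinear KP equation and \eqref{eq:main} read
\begin{equation}\label{eq:pair}
 \cK\,\tau\cdot\tau=0,\qquad (D_s-D_k)^2\,\cK\,\tau\cdot\tau=0 .
\end{equation}
This is a Hirota form of KPSCS-I for $k=3$ and of KPSCS-II for $k=2$; see Section \ref{sec:back}.
The forms in \cite{LLZ} consist of four and six equations, respectively, for three functions.

For any function $\tau$,
\begin{equation}\label{eq:tz}
 D_z^2\cK\,\tau\cdot\tau=\pa_z^2(\cK\,\tau\cdot\tau)-4\,\cK\,\tau_z\cdot\tau_z .
\end{equation}
So \eqref{eq:pair} says that $\tau$ and $\tau_z$ both solve the first bilinear KP equation. The
related conditions in \cite{vdL} (for $\tau$ and $\pa_k\tau$) and in \cite{PZ} (for pencils of
tau-functions) require both functions to solve the whole hierarchy.
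\end{eg}

\begin{eg}[Two sources]
For $N=2$ and any $k$, the only equation to be added to the KP hierarchy is
\[
 (D_s-D_k)^3\begin{vmatrix}p_1&p_2&p_3\\p_2&p_3&p_4\\p_3&p_4&p_5\end{vmatrix}\,\tau\cdot\tau=0,
 \qquad p_i=p_i(-\tilde D).
\]
\end{eg}

The stationary case gives bilinear identities in $\tau$ and its $t_k$-derivatives for any number of
components. This is the possibility left undecided in \cite[\S1]{vdL}.

\begin{cor}\label{cor:cKP}
Let $\tau\in\C[[\bt]]$ be a KP tau-function. Its Lax operator belongs to the $N$-component
$k$-constrained KP hierarchy, that is, $L^k_-=\sum_{l=1}^Nq_l\pa^{-1}r_l$ with $q_l,r_l$ as in
\eqref{eq:sato}, if and only if \eqref{eq:BI} holds with $D_k$ in place of $D_z$. The single
equation $D_k^{N+1}S_{N+1}\,\tau\cdot\tau=0$ already implies
\[
 \Big(L^k-\sum_{j\ge2}c_jL^{-j}\Big)_-=\sum_{l=1}^Nq_l\pa^{-1}r_l
\]
for some $c_j\in\C$ and some $q_l,r_l$ as in \eqref{eq:sato}.
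\end{cor}

\begin{proof}
Here $D_z=-D_k$ and $A=L^k_-$. The assumption in Theorem \ref{thm:main}(b) holds because $H_\nu$
does not depend on $s$. Apply Theorems \ref{thm:BI} and \ref{thm:main}, and set $s=0$ in the
resulting formulas.
\end{proof}

\section{From the Hirota Equations Back to the Equations with Sources}
\label{sec:back}

Theorem \ref{thm:main} uses all the KP flows. For KPSCS-I and II with one source, we now check
directly that the two equations \eqref{eq:pair} suffice without any higher time. Write $y=t_2$,
$t=t_3$ and
\begin{gather*}
 f=\log\tau,\qquad u=f_{xx},\qquad \phi=-\pa_zf,\\
 B_2=\pa^2+2u,\qquad B_3=\pa^3+3u\pa+\tfrac32(u_x+f_{xy}).
\end{gather*}

\begin{prop}\label{prop:back}
Let $k\in\{2,3\}$, and let $\tau(x,y,t,s)$ be a holomorphic solution of \eqref{eq:pair}. Near any
point where $\tau\neq0$ and $\phi_x\ne0$, there are functions $q,r$ with
\[
 qr=\phi_x,\qquad q_y=B_2(q),\quad r_y=-B_2^*(r),\qquad q_t=B_3(q),\quad r_t=-B_3^*(r).
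\]
\end{prop}

\begin{proof}
The first equation of \eqref{eq:pair} and its $z$-derivative are
\begin{align}
 f_{xxxx}+6f_{xx}^2+3f_{yy}-4f_{xt}&=0,\label{eq:f}\\
 \phi_{xxxx}+12u\phi_{xx}+3\phi_{yy}-4\phi_{xt}&=0.\label{eq:phi}
\end{align}
By \eqref{eq:tz}, the second equation of \eqref{eq:pair} is $\cK(\phi\tau)\cdot(\phi\tau)=0$. In
view of \eqref{eq:f}, this means $(\cK+12uD_1^2)\,\phi\cdot\phi=0$. Using \eqref{eq:phi}, we obtain
\begin{equation}\label{eq:sing}
 4\phi_x\phi_t=4\phi_x\phi_{xxx}+12u\phi_x^2-3\phi_{xx}^2+3\phi_y^2 .
\end{equation}
Relations of this kind are familiar from the singular manifold method \cite{Weiss}. Put
$v=(\phi_{xx}+\phi_y)/(2\phi_x)$ and $v^*=(\phi_{xx}-\phi_y)/(2\phi_x)$. Then, by \eqref{eq:sing},
\begin{equation}\label{eq:v}
 \phi_{xx}=(v+v^*)\phi_x,\qquad \phi_y=(v-v^*)\phi_x,\qquad
 \phi_t=\phi_{xxx}+3(u-vv^*)\phi_x .
\end{equation}
Let
\[
 E=v_y-(v_x+v^2+2u)_x,\qquad E^*=v^*_y+(v^*_x+v^{*2}+2u)_x .
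\]
The first two relations of \eqref{eq:v} give $(\log\phi_x)_y=(v-v^*)_x+v^2-v^{*2}$, and hence
$E+E^*=0$. Substituting \eqref{eq:v} turns the left side of \eqref{eq:phi} into $3\phi_x(E-E^*)$. So
$E=E^*=0$.

We can therefore find $q\ne0$ with $q_x=vq$ and $q_y=(v_x+v^2+2u)q$. Put $r=\phi_x/q$. Then
$r_x=v^*r$, both $y$-equations hold, and \eqref{eq:v} gives
\begin{equation}\label{eq:pot}
 \phi_x=qr,\qquad\phi_y=q_xr-qr_x,\qquad \phi_t=q_{xx}r-q_xr_x+qr_{xx}+3uqr .
\end{equation}

Define $\kappa,\kappa^*$ by $q_t=B_3(q)+\kappa q$ and $r_t=-B_3^*(r)+\kappa^*r$. From
\eqref{eq:pot} and the $y$-equations,
\[
 0=(\phi_x)_t-(\phi_t)_x=(\kappa+\kappa^*)\phi_x,\qquad
 0=(\phi_y)_t-(\phi_t)_y=(\kappa+\kappa^*)\phi_y+(\kappa-\kappa^*)_x\,\phi_x .
\]
Thus $\kappa^*=-\kappa$ and $\kappa_x=0$. By \eqref{eq:f}, the operators $\pa_y-B_2$ and $\pa_t-B_3$
commute. So $(\pa_y-B_2)(\kappa q)=0$, which gives $\kappa_y=0$. Multiplying $q$ by
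$e^{-\int\kappa\,dt}$ and $r$ by $e^{\int\kappa\,dt}$ finishes the proof.
\end{proof}

By \eqref{eq:f}, $u$ solves the KP equation $(4u_t-u_{xxx}-12uu_x)_x=3u_{yy}$. By Proposition
\ref{prop:back}, $\pa_ku=u_s+(qr)_x$. It remains to eliminate $\pa_k$ and to freeze $t_k$.

\begin{eg}[$k=3$]
Substituting $u_t=u_s+(qr)_x$, we obtain KPSCS-I in the variables $x,y,s$:
\begin{gather*}
 (4u_s-u_{xxx}-12uu_x)_x-3u_{yy}+4(qr)_{xx}=0,\\
 q_y=q_{xx}+2uq,\qquad r_y=-r_{xx}-2ur .
\end{gather*}
\end{eg}

\begin{eg}[$k=2$]
Now $f_{xy}=f_{xs}+qr$ and $u_{yy}=u_{ss}+[(qr)_s+q_{xx}r-qr_{xx}]_x$. We obtain KPSCS-II in the
variables $x,s,t$:
\begin{align*}
 &(4u_t-u_{xxx}-12uu_x)_x-3u_{ss}=3\big[(qr)_s+q_{xx}r-qr_{xx}\big]_x,\\
 &q_t=q_{xxx}+3uq_x+\tfrac32(u_x+f_{xs}+qr)\,q,\\
 &r_t=r_{xxx}+3ur_x+\tfrac32(u_x-f_{xs}-qr)\,r,
\end{align*}
where $(f_{xs})_x=u_s$. Both systems agree with those in \cite[\S5]{LLZ}.
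\end{eg}

\section{Conclusion and Discussions}
\label{sec:concl}

For any number of sources, the extended KP hierarchy is described by one tau-function and the two
identities \eqref{eq:KP} and \eqref{eq:BI}. This holds for all formal power series solutions, with
no genericity assumption. Away from isolated values of the modified time, \eqref{eq:BI} can be
replaced by the single Hirota equation \eqref{eq:main}. Its order $N+1$ in $z$ and its weight
$(N+1)^2$ are both the least possible.

The results have two limitations. First, the tau-function depends on both $t_k$ and $\bar t_k$, so it
has one more variable than the system \eqref{eq:ex}, as in \cite{LLZ}. Only the identities
\eqref{eq:wave} for the wave functions are free of the extra variable. Second, at the exceptional
points of Remark \ref{rmk:generic} we do not claim that the single equation produces regular
sources. There one should use \eqref{eq:BI}.

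It would be interesting to find the corresponding equation for the extended BKP hierarchy of
\cite{LCLZ}, where one expects Pfaffians in place of the determinants $\Delta_m$. Another question
is how many equations of the KP hierarchy are needed for an analogue of Proposition \ref{prop:back}
with $N>1$.

\begin{thebibliography}{99}
\small
\bibitem{Sato} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann
manifolds, RIMS Kokyuroku 439 (1981) 30.

\bibitem{DKJM} E. Date, M. Kashiwara, M. Jimbo and T. Miwa, Transformation groups for soliton
equations, in \emph{Nonlinear Integrable Systems: Classical Theory and Quantum Theory}, World
Scientific, 1983, p. 39.

\bibitem{Dickey} L. A. Dickey, \emph{Soliton Equations and Hamiltonian Systems}, 2nd ed., World
Scientific, 2003.

\bibitem{LZL} X. Liu, Y. Zeng and R. Lin, A new extended KP hierarchy, Phys. Lett. A 372 (2008)
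3819.

\bibitem{Oevel} W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I:
constrained KP flows, Physica A 195 (1993) 533.

\bibitem{ANP} H. Aratyn, E. Nissimov and S. Pacheva, Method of squared eigenfunction potentials in
integrable hierarchies of KP type, Commun. Math. Phys. 193 (1998) 493.

\bibitem{Mel} V. K. Mel'nikov, On equations for wave interactions, Lett. Math. Phys. 7 (1983) 129.

\bibitem{HW} X.-B. Hu and H.-Y. Wang, New type of Kadomtsev-Petviashvili equation with
self-consistent sources and its bilinear B\"acklund transformation, Inverse Problems 23 (2007) 1433.

\bibitem{LLZ} R. Lin, X. Liu and Y. Zeng, Bilinear identities and Hirota's bilinear forms for an
extended Kadomtsev-Petviashvili hierarchy, arXiv:1302.5477.

\bibitem{LCLZ} R. Lin, T. Cao, X. Liu and Y. Zeng, Bilinear identities for an extended B-type
Kadomtsev-Petviashvili hierarchy, arXiv:1604.03785.

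\bibitem{Yao} Y. Yao, J. Zhang, R. Lin, X. Liu and Y. Huang, Bilinear identities and Hirota's
bilinear forms for the $(\gamma_n,\sigma_k)$-KP hierarchy, J. Nonlinear Math. Phys. 25 (2018) 309.

\bibitem{DL} A. Doliwa and R. Lin, Discrete KP equation with self-consistent sources,
arXiv:1310.4636.

\bibitem{CZ} Y. Cheng and Y.-J. Zhang, Bilinear equations for the constrained KP hierarchy, Inverse
Problems 10 (1994) L11.

\bibitem{ZC} Y.-J. Zhang and Y. Cheng, Solutions for the vector $k$-constrained KP hierarchy,
J. Math. Phys. 35 (1994) 5869.

\bibitem{FCW} X. Fan, J. Cheng and J. Wang, Tau functions of the constrained matrix KP hierarchy,
arXiv:2607.25596.

\bibitem{CCW} D. Chen, J. Cheng and S. Wang, The tau functions of the constrained CKP hierarchy,
arXiv:2605.17794.

\bibitem{vdL} J. van de Leur, The vector $k$-constrained KP hierarchy and Sato's Grassmannian,
arXiv:q-alg/9609001.

\bibitem{HvdL} G. F. Helminck and J. W. van de Leur, An analytic description of the vector
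constrained KP hierarchy, arXiv:solv-int/9706004.

\bibitem{OS} W. Oevel and W. Strampp, Wronskian solutions of the constrained Kadomtsev-Petviashvili
hierarchy, J. Math. Phys. 37 (1996) 6213.

\bibitem{LW} I. Loris and R. Willox, Bilinear form and solutions of the $k$-constrained
Kadomtsev-Petviashvili hierarchy, Inverse Problems 13 (1997) 411.

\bibitem{DS} L. A. Dickey and W. Strampp, On a generalization of the Fay-Sato identity for KP Baker
functions and its application to constrained hierarchies, arXiv:solv-int/9606009.

\bibitem{AvM} M. Adler and P. van Moerbeke, Birkhoff strata, B\"acklund transformations, and
regularization of isospectral operators, Adv. Math. 108 (1994) 140.

\bibitem{NZ} S. M. Natanzon and A. V. Zabrodin, Formal solutions to the KP hierarchy, J. Phys. A 49
(2016) 145206.

\bibitem{HB} J. Harnad and F. Balogh, \emph{Tau Functions and Their Applications}, Cambridge
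University Press, 2021.

\bibitem{PZ} V. Prokofev and A. Zabrodin, Bilinear formalism for Schwarzian KP and Harry Dym
hierarchies, arXiv:2605.00235.

\bibitem{Weiss} J. Weiss, The Painlev\'e property for partial differential equations II, J. Math.
Phys. 24 (1983) 1405.
\end{thebibliography}

\end{document}
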